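\documentclass[preprint,11pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal{P}_{d,r}^{m\times n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Orb}{\mathrm{Orb}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{frontmatter}

\title{Explicit parametrizations of the irreducible components of the set of matrix polynomials with bounded normal rank, and their least degree}
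\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex $m\times n$ matrix polynomials of degree at most $d$ and normal rank at most $r<\min\{m,n\}$ form an algebraic set with $rd+1$ irreducible components. For $d=1$, De Ter\'an, Dopico, and Landsberg proved that each component is the image of an explicit bilinear map. For $d>1$, the known explicit parametrizations cover, in general, only a dense subset. We describe every component exactly, for every $d$, as the image of one explicit polynomial map of degree at most $4$. For all $m$ and $n$, we determine which components are the image of a map of degree $2$. For $m,n\geq 2r(d+1)$, we also determine which ones are the image of a map of degree at most $3$. Some are not, so the bound $4$ is optimal.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

This paper deals with singular matrix polynomials $P_0+\la P_1+\cdots+\la^dP_d$, with $P_i\in\CC^{m\times n}$. We study the set $\cP$ of those having normal rank at most $r$, where $d\geq1$ and $1\leq r<\min\{m,n\}$. (For $r=\min\{m,n\}$ this set is a vector space.)

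In low-rank perturbation and approximation problems one has to range over $\cP$, and it is useful to do so by means of free parameters \cite{dddg,dd16}. Since $\cP$ is reducible, at least one polynomial map is needed for each irreducible component. The question is whether one simple map per component is enough.

For pencils ($d=1$) the answer is known. The components were found by Waterhouse \cite{waterhouse} for $m=n=r+1$, and by De Ter\'an and Dopico \cite{dd08} in general, who described them as $r+1$ orbit closures. De Ter\'an, Dopico, and Landsberg \cite{ddl} proved that each of them equals a set of sums $u_1(\la)v_1(\la)^T+\cdots+u_r(\la)v_r(\la)^T$ with prescribed bounds on the degrees of the vectors. Thus each component is the image of a bilinear map.

For arbitrary $d$, Dmytryshyn and Dopico \cite{dmdo} wrote $\cP$ as a union of $rd+1$ orbit closures. Dmytryshyn, Dopico, and Van Dooren \cite{ddv} then found bilinear maps with dense image in these sets. Their theorem involves closures, and so is weaker than the one for pencils; see \cite[Rem. 4.14, Ex. 4.15]{ddv} and the recent discussion in \cite[\S\S3--4]{dddg}. Arzhantsev \cite{arzhantsev} proved that every unirational affine cone is the image of an affine space. Hence surjective polynomial parametrizations exist, but that statement provides neither a formula nor a bound on the degree.

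The difficulty first appears for $r=d=2$. The products of a $3\times2$ pencil and a $2\times3$ pencil are dense in one component. The matrix polynomial
$$
\begin{pmatrix}\la^2&1&0\\0&0&\la^2\\0&0&1\end{pmatrix}
$$
lies in this component, but it is not such a product. Our results show that the component consists exactly of the matrix polynomials
\begin{equation}\label{example}
u_1(\la)v_1^T+u_2\,v_2(\la)^T+w\,\frac{u_1(0)v_2(\la)^T-u_1(\la)v_2(0)^T}{\la},
\end{equation}
where $u_1,v_2$ have degree at most $2$, the vectors $u_2,v_1$ are constant, and $w\in\CC$. This expression is cubic in the parameters, and we will see that no quadratic map has the same image.

We extend the theorem of \cite{ddl} to every $d$. Each component is shown to be an explicit finite union of sets of sums of $r$ rank-$1$ terms, and also the image of a single map that generalizes \eqref{example}. This map has degree at most $4$ for all $m,n,r,d$, and for $d=1$ it is the map of \cite{ddl}. We then compute the least degree of a surjective polynomial parametrization. It is $2$, $3$, or $4$, according to explicit arithmetic conditions. Only the proof that $4$ is needed requires $m$ and $n$ to be large.

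Section \ref{sec:def} fixes the notation, recalls the earlier theorems, and states ours (Theorems \ref{thm:main} and \ref{thm:degree}). Section \ref{sec:la} constructs the parametrizations, mostly by linear algebra. Section \ref{sec:ag} proves the lower bounds on the degree, using some algebraic geometry. Section \ref{sec:conclusion} summarizes the results and records the case left open.

\section{Notation, previous results, and statement of the main results}\label{sec:def}

Let $\FF$ be a field. The algebraic definitions below, and that of $\cP$, make sense over $\FF$. Whenever closures or irreducible components are involved, $\FF=\CC$, and a bar denotes Euclidean closure.

The {\em normal rank} of a matrix polynomial is its rank over $\FF(\la)$. We set $\deg0=-\infty$. For a matrix $X$ over $\FF[\la,\la^{-1}]$, we obtain $[X]_+$ by deleting the negative powers of $\la$. A rational matrix is {\em proper} if it has no pole at infinity. A complex $P\in\cP$ has {\em constant rank $r$} if $P_d$ and all $P(\mu)$, $\mu\in\CC$, have rank $r$. This is a Zariski open condition on $\cP$. For minimal bases and minimal indices we refer to \cite{forney}.

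For $\rho\in\ZZ^r$, put $|\rho|=\rho_1+\cdots+\rho_r$ and $D_\rho=\diag(\la^{\rho_1},\dots,\la^{\rho_r})$. Let $\cF_\rho$ be the vector space of pairs $(U,V)\in\FF[\la]^{m\times r}\times\FF[\la]^{r\times n}$ such that the $i$th column $u_i$ of $U$ and the $i$th row $v_i^T$ of $V$ satisfy
$$
\deg u_i\leq d-\rho_i,\qquad \deg v_i\leq\rho_i,\qquad i=1,\dots,r.
$$
Define
$$
\cS_\rho:=\{UV=u_1v_1^T+\cdots+u_rv_r^T\ :\ (U,V)\in\cF_\rho\}.
$$
This set does not depend on the order of the entries of $\rho$. For $0\leq a\leq rd$, define
$$
\Pi_a:=\{\rho\in\ZZ^r: d\geq\rho_1\geq\cdots\geq\rho_r\geq0,\ |\rho|=a\},\qquad
\cC_a:=\bigcup_{\rho\in\Pi_a}\cS_\rho.
$$
For nonincreasing lists with the same sum, the majorization $\sigma\succeq\rho$ means that $\sigma_1+\cdots+\sigma_j\geq\rho_1+\cdots+\rho_j$ for all $j$. A list of integers is {\em balanced} if any two entries differ by at most $1$. We write $\rho(a)$ for the balanced element of $\Pi_a$.

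Let $\Orb_a$ be the set of $P\in\cP$ of constant rank $r$ whose right minimal indices are balanced with sum $a$, and whose left minimal indices are balanced with sum $rd-a$. The closest earlier results are the following three.

\begin{theorem}\label{thm:dmdo}{\rm(\cite[Th. 3.2]{dmdo})}
$\cP=\overline{\Orb_0}\cup\cdots\cup\overline{\Orb_{rd}}$.
\end{theorem}

\begin{theorem}\label{thm:ddl}{\rm(\cite[Th. 5]{ddl})}
If $d=1$, then $\overline{\Orb_a}=\cS_{\rho(a)}$ for $a=0,\dots,r$, and these sets are the irreducible components of $\cP$.
\end{theorem}

\begin{theorem}\label{thm:ddv}{\rm(\cite[Th. 4.13(iii)]{ddv})}
$\cP=\overline{\cS_{\rho(0)}}\cup\cdots\cup\overline{\cS_{\rho(rd)}}$.
\end{theorem}

The closures in Theorem \ref{thm:ddv} are related to those in Theorem \ref{thm:dmdo} in \cite[\S4]{ddv}. Of these three theorems, our proofs use only the first.

We now introduce the parametrizations. For $\beta\in\{-1,0,\dots,d+1\}^r$, let $\cW_\beta$ be the vector space of strictly upper triangular $r\times r$ matrices $W=(w_{ij})$ with
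$$
w_{ij}\in\operatorname{span}_\FF\{\la^{-h}:1\leq h<\beta_j-\beta_i\}.
$$
Its dimension does not depend on $m$ or $n$. For $(U,V)\in\cF_\beta$ and $W\in\cW_\beta$, set
\begin{equation}\label{phi}
\Phi_\beta(U,W,V):=\big[U(I+W)^{-1}\big]_+\,\big[(I+W)V\big]_+ .
\end{equation}
Since $W$ is nilpotent, $\Phi_\beta$ is a polynomial map in the coefficients of $U$, $W$, and $V$. The {\em degree} of a parametrization always means its total degree in the parameters.

Given $a$, we fix integers $k,s,l$ with
$$
a=kd+s,\qquad 0\leq k\leq r-1,\qquad 0\leq s\leq d,\qquad l=r-1-k.
$$
If there are two choices, either may be used. Inside a list, $x^{(j)}$ stands for $j$ copies of $x$.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $1\leq r<\min\{m,n\}$, and $0\leq a\leq rd$.
\begin{itemize}
\item[{\rm(a)}] Over any field, $\cC_a$ is the image of $\Phi_\beta$ for $\beta=(0^{(l)},s,d^{(k)})$. This map has degree at most $4$.
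\item[{\rm(b)}] For every $\rho\in\Pi_a$, the closure $\overline{\cS_\rho}$ is the union of the sets $\cS_\sigma$ with $\sigma\in\Pi_a$ and $\sigma\succeq\rho$. No term of this union can be omitted.
\item[{\rm(c)}] $\overline{\Orb_a}=\cC_a$, and $\cC_0,\dots,\cC_{rd}$ are the irreducible components of $\cP$.
\end{itemize}
\end{theorem}

For $d=1$ we have $\Pi_a=\{\rho(a)\}$ and $\cW_\beta=0$, so Theorem \ref{thm:ddl} is recovered. The next result measures how far the degree can be lowered.

\begin{theorem}\label{thm:degree}
Under the same hypotheses, let $\delta$ be the least degree of a polynomial map, defined on some $\CC^N$, whose image is $\cC_a$.
\begin{itemize}
\item[{\rm(a)}] $\delta=2$ if and only if $d=1$, or $r=1$, or $a\in\{0,1,rd-1,rd\}$.
\item[{\rm(b)}] In all other cases $\delta\in\{3,4\}$, and $\delta=3$ whenever
\begin{equation}\label{cubic}
\min\{k(d-s),\,ls\}<(k+1)(l+1).
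\end{equation}
\item[{\rm(c)}] If \eqref{cubic} fails, $m\geq2(rd-a+r)$, and $n\geq2(a+r)$, then $\delta=4$.
\end{itemize}
\end{theorem}

All the upper bounds are attained by maps of the form \eqref{phi} or their transposes. Theorem \ref{thm:degree} gives $\delta$ for every $a$ when $m,n\geq2r(d+1)$. If \eqref{cubic} fails, then $k,l\geq1$ and $d\geq(k+1)(l+1)(1/k+1/l)>r+3$. So the theorem also gives $\delta$ for all $m,n,a$ when $r\leq2$ or $d\leq r+3$. An instance of (c) is $r=3$, $d=8$, $a=12$, with $m,n\geq30$.

\section{The construction by linear algebra}\label{sec:la}

For $G,G'\in GL_r(\FF[\la,\la^{-1}])$, we write $G\sim G'$ if $G=MG'B$ with $M\in GL_r(\FF[\la])$ and $B\in GL_r(\FF[\la^{-1}])$. A relation $G\sim D_\rho$ is a Birkhoff, or Wiener--Hopf, factorization. The use of triangular perturbations to change its indices $\rho$ is classical \cite{gk}, and is the idea behind \eqref{phi}.

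The first lemma is known. Part (i) is essentially the minimal rank factorization of \cite{ddv}. We include the short proof.

\begin{lemma}\label{lemma:reduction}
Over any field, the following hold.
\begin{itemize}
\item[{\rm(i)}] $\cP=\cC_0\cup\cdots\cup\cC_{rd}$.
\item[{\rm(ii)}] If all powers of $\la$ occurring in $G\in GL_r(\FF[\la,\la^{-1}])$ have exponents in $[e,e']$, then $G\sim D_\rho$ for some $\rho$ with entries in $[e,e']$ and $|\rho|=\deg\det G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ be a matrix polynomial of normal rank $j$. As long as the leading coefficient vectors of its nonzero rows are linearly dependent, a unimodular row operation lowers the degree of one row. Hence
$$
P=M\begin{pmatrix}D_\rho B\\0\end{pmatrix},
$$
where $M$ is unimodular, $\rho\in\ZZ^j$, $0\leq\rho_i\leq\deg P$, and $B$ is a matrix over $\FF[\la^{-1}]$ with $B(\infty)$ of full row rank $j$.

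For (i), let $U$ consist of the first $j$ columns of $M$, and let $V=D_\rho B$. Since $B$ has a proper right inverse, $\la^{-d}UD_\rho$ is proper. So $P=UV$ has the required form, after adding $r-j$ zero terms. The reverse inclusion is clear.

For (ii), take $P=\la^{-e}G$. Then $\det B$ is a monomial with a finite nonzero value at infinity, so it is constant.
\end{proof}

\begin{lemma}\label{lemma:split}
Let $\rho\in\{-1,\dots,d+1\}^r$ with $|\rho|=a$. Replacing two entries $p,-1$ of $\rho$, where $p\geq1$, by $p-1,0$ can only enlarge $\cS_\rho$. Moreover, $\cS_\rho\subseteq\cC_a$.
\end{lemma}
\begin{proof}
The term belonging to the entry $-1$ is zero. In the term $uv^T$ belonging to $p$, write $v=\la v'+v(0)$. Then $uv^T=(\la u)v'^T+u\,v(0)^T$, which proves the first claim. By transposition, we may also replace $p,d+1$, where $p\leq d-1$, by $p+1,d$. Since $0\leq a\leq rd$, one of these moves applies whenever some entry lies outside $[0,d]$, and it lowers the number of such entries.
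\end{proof}

The next lemma identifies the image of \eqref{phi} when $W$ is fixed.

\begin{lemma}\label{lemma:slice}
Let $\beta\in\{-1,\dots,d+1\}^r$ and $W\in\cW_\beta$. If $(I+W)D_\beta\sim D_\rho$, then
$$
\{\Phi_\beta(U,W,V):(U,V)\in\cF_\beta\}=\cS_\rho.
$$
If $|\beta|=a$, then the image of $\Phi_\beta$ is contained in $\cC_a$.
\end{lemma}
\begin{proof}
Put $T=I+W$ and $G=TD_\beta$. Both $T$ and $T^{-1}$ are proper. Hence $V\mapsto R=[TV]_+$ is a bijection of $\FF[\la]^{r\times n}$, with inverse $R\mapsto[T^{-1}R]_+$. Since $\beta_i\geq-1$, the rows of $[T^{-1}R]_+$ have degrees at most $\beta_1,\dots,\beta_r$ if and only if $G^{-1}R$ is proper. In the same way, since $d-\beta_i\geq-1$, the matrix $L=[UT^{-1}]_+$ ranges over all matrix polynomials such that $\la^{-d}LG$ is proper.

If $G=MD_\rho B$, these two conditions say precisely that $(LM,M^{-1}R)\in\cF_\rho$. The first claim follows, because $LR=(LM)(M^{-1}R)$.

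All exponents occurring in $G$ lie in $[-1,d+1]$. So the second claim follows from Lemmas \ref{lemma:reduction}(ii) and \ref{lemma:split}.
\end{proof}

We say that $\beta\in\ZZ^r$ is {\em attainable from $\rho$} if $D_\rho\sim G$ for some upper triangular $G$ with diagonal $D_\beta$. In particular, $\rho$ is attainable from itself. We will use the identity
\begin{equation}\label{twobytwo}
\begin{pmatrix}\la^x&\la^e\\0&\la^y\end{pmatrix}=
\begin{pmatrix}1&0\\\la^{y-e}&1\end{pmatrix}
\begin{pmatrix}\la^e&0\\0&\la^{x+y-e}\end{pmatrix}
\begin{pmatrix}\la^{x-e}&1\\-1&0\end{pmatrix}.
\end{equation}
For $x\leq e\leq y$, it shows that the left-hand side is equivalent to $D_{(e,x+y-e)}$.

\begin{lemma}\label{lemma:move}
Let $\beta$ be attainable from $\rho$.
\begin{itemize}
\item[{\rm(i)}] If $\beta\in\{-1,\dots,d+1\}^r$, then the image of $\Phi_\beta$ contains $\cS_\rho$.
\item[{\rm(ii)}] If two consecutive entries $(p,p')$ of $\beta$ are replaced by $(x,p+p'-x)$, where $x\leq\min\{p,p'\}$, then the new list is attainable from $\rho$.
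\end{itemize}
\end{lemma}
\begin{proof}
Let $G$ be as in the definition, and let $i<j$. Subtracting an $\FF[\la]$-multiple of row $j$ from row $i$ removes the terms of $g_{ij}$ with exponent at least $\beta_j$. Subtracting an $\FF[\la^{-1}]$-multiple of column $i$ from column $j$ removes those with exponent at most $\beta_i$. The other entries affected are farther from the diagonal. Working in order of increasing $j-i$, we may thus assume that all exponents in $g_{ij}$ are greater than $\beta_i$ and less than $\beta_j$. In case (i) this means that $G=(I+W)D_\beta$ with $W\in\cW_\beta$, and Lemma \ref{lemma:slice} applies.

For (ii), consider the $2\times2$ diagonal block of this $G$ with diagonal $\la^p,\la^{p'}$, and put $y=p+p'-x$. All exponents in the block are at least $x$. By Lemma \ref{lemma:reduction}(ii), it is equivalent to $D_{(e,x+y-e)}$ for some $e$ with $x\leq e\leq y$, and hence to the left-hand side of \eqref{twobytwo}. Applying this equivalence to the two corresponding rows and columns of $G$ gives the required triangular matrix.
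\end{proof}

\begin{lemma}\label{lemma:universal}
The list $\beta=(0^{(l)},s,d^{(k)})$ is attainable from every $\rho\in\Pi_a$. If $k(d-s)<(k+1)(l+1)$, then so is
$$
\beta'=\big((-1)^{(h)},\,0^{(l-h)},\,d^{(k)},\,s+h\big),\qquad h=\min\{l,d-s\}.
$$
\end{lemma}
\begin{proof}
All moves below are instances of Lemma \ref{lemma:move}(ii).

Suppose that a stretch of consecutive entries lies in $[b,d]$. Whenever it contains neighbours $(p,p')$ with $p>b$ and $p'<d$, apply the move with $x=\max\{b,p+p'-d\}$. The stretch stays in $[b,d]$ and decreases lexicographically. The process ends with a stretch $(b,\dots,b,e,d,\dots,d)$, which is determined by its length and its sum. We call this {\em compressing to $[b,d]$}. Compressing $\rho$ to $[0,d]$ gives $\beta$.

To reach $\beta'$, note that an entry $-1$ can be moved to the front past any entries that are at least $-1$. We distinguish two cases.

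\begin{itemize}
\item Case 1: $h=d-s\leq l$. Start from $\beta$, replace $(0,s)$ by $(-1,s+1)$, and move the $-1$ to the front. Doing this $h$ times in all, with $s$ increasing by one each time, gives $\beta'$.

\item Case 2: $h=l<d-s$. Put $c=s+l$. We claim that
\begin{equation}\label{small}
\sum_{i:\,\rho_i\leq c}(\rho_i+1)\geq c+1.
\end{equation}
Indeed, $\sum_i(\rho_i+1)=k(d+1)+c+1$. If \eqref{small} fails, then at least $k+1$ entries exceed $c$. This gives $kd+s\geq(k+1)(s+l+1)$, that is, $k(d-s)\geq(k+1)(l+1)$, contrary to the hypothesis.

Start from $\rho$, in which the entries not exceeding $c$ come last. While the last two entries $(p,p')$ satisfy $p'<c$, proceed as follows. If $p+p'<c$, replace them by $(-1,p+p'+1)$ and move the $-1$ to the front. Otherwise replace them by $(p+p'-c,c)$. Before each step, $p'+1$ is the sum of $\rho_i+1$ over the entries used so far. By \eqref{small}, $p$ is therefore an unused entry with $p\leq c$, and the step is allowed.

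We end with last entry $c$. The first $r-1$ entries lie in $[-1,d]$ and have sum $kd-l$. Compressing them to $[-1,d]$ gives $\beta'$.\qedhere
\end{itemize}
\end{proof}

To handle closures, we decompose spaces of vector polynomials into chains. For $m=1$, this decomposition and its link with majorization appear in Iarrobino's work on ancestor ideals \cite{iarrobino}. For a finite-dimensional subspace $\cX\subset\CC[\la]^m$, put $\cX_j=\{x: x,\la x,\dots,\la^jx\in\cX\}$.

\begin{lemma}\label{lemma:chains}
The space $\cX$ has a basis $\{\la^ju_i:0\leq j<\nu_i\}$, for some partition $\nu$ of $\dim\cX$, such that $\dim\cX_j=\sum_i\max\{\nu_i-j,0\}$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Consider the two maps $x\mapsto x$ and $x\mapsto\la x$ from $\cX$ to $\cX+\la\cX$. Every nontrivial linear combination of them is injective. So their Kronecker canonical form \cite[Ch. XII]{gant} has only left singular blocks. This gives a basis as stated, for which the larger family $\{\la^ju_i:0\leq j\leq\nu_i\}$ is still linearly independent. Consequently, if $x=\sum f_iu_i$ with $\deg f_i<\nu_i$, then $\la x\in\cX$ if and only if $\deg f_i<\nu_i-1$ for all $i$. Iterating gives the formula.
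\end{proof}

Finally, we need test matrices. With $e_i$ denoting standard basis vectors, define for $\rho\in\Pi_a$
\begin{equation}\label{test}
N_\rho:=\sum_{i=1}^r(\la^{d-\rho_i}e_i+e_{i+1})(\la^{\rho_i}e_i+e_{i+1})^T\in\cS_\rho.
\end{equation}
Both bidiagonal factors have rank $r$ at every point of $\CC$, and so do the matrices of their leading coefficient vectors. Hence $N_\rho$ has constant rank $r$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
(a) The image of $\Phi_\beta$ is $\cC_a$, by Lemmas \ref{lemma:slice}, \ref{lemma:move}(i), and \ref{lemma:universal}. A term of degree $e$ in $W$ in \eqref{phi} involves entries $w_{i_0i_1},w_{i_1i_2},\dots,w_{i_{e-1}i_e}$, and it vanishes unless $\beta_{i_0}<\cdots<\beta_{i_e}$. Since $\beta$ takes at most three values, $e\leq2$. The map is bilinear in $(U,V)$, so its degree is at most $4$.

(b) In the Grassmannian of $(a+r)$-dimensional spaces $\cX$ of vector polynomials of degree at most $d$, the conditions
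\begin{equation}\label{grass}
\dim\cX_j\geq\sum_{i=1}^r\max\{\rho_i+1-j,0\},\qquad j\geq1,
\end{equation}
define a Zariski closed set, because $\cX_j$ is the kernel of a map of vector bundles. Let $\mathcal Z$ be the set of matrix polynomials whose columns all lie in one such $\cX$. The Grassmannian is projective, so $\mathcal Z$ is Zariski closed.

If $(U,V)\in\cF_\rho$ and $U$ has normal rank $r$, then $UV\in\mathcal Z$: take for $\cX$ the span of the vectors $\la^ju_i$, $0\leq j\leq\rho_i$. Such pairs are dense in $\cF_\rho$. Hence $\overline{\cS_\rho}\subseteq\mathcal Z$.

Next let $P\in\mathcal Z$, and apply Lemma \ref{lemma:chains} to a corresponding $\cX$. By a standard characterization of majorization \cite{moa}, \eqref{grass} says that $\nu\succeq(\rho_1+1,\dots,\rho_r+1)$. In particular, $\nu$ has at most $r$ parts. Pad it with zeros to length $r$, and put $\sigma_i=\nu_i-1$. Then $\sigma\succeq\rho$ and $-1\leq\sigma_i\leq d$. Expanding the columns of $P$ in the chain basis gives $P\in\cS_\sigma$.

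If $\sigma$ contains $-1$, apply the move of Lemma \ref{lemma:split} to its last positive entry and its first entry $-1$. The list remains nonincreasing. Each partial sum that changes is still at least $a$, because all later entries are nonpositive. So $\sigma\succeq\rho$ is preserved. Repeating this, we get $P\in\cS_\sigma$ with $\sigma\in\Pi_a$ and $\sigma\succeq\rho$.

Conversely, let $\sigma\in\Pi_a$ with $\sigma\succeq\rho$. Up to order, $\rho$ is obtained from $\sigma$ by a sequence of transfers $(p,p')\to(p+1,p'-1)$ with $p'\geq p+2$ \cite{moa}. To prove $\cS_\sigma\subseteq\overline{\cS_\rho}$, it is enough to treat the two terms involved in one transfer (compare \cite[\S4]{ddv}). Let $W_t\in\cW_{(p,p')}$ have $w_{12}=t\la^{p+1-p'}$. For $t\neq0$, a diagonal scaling and \eqref{twobytwo} give $(I+W_t)D_{(p,p')}\sim D_{(p+1,p'-1)}$. By Lemma \ref{lemma:slice}, $\Phi_{(p,p')}(U,W_t,V)\in\cS_{(p+1,p'-1)}$, and this tends to $UV$ as $t\to0$. We have proved the formula for $\overline{\cS_\rho}$, and also that $\overline{\cS_\rho}=\mathcal Z$ is Zariski closed.

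Now suppose that $P=UV$ has constant rank $r$, where $(U,V)\in\cF_\sigma$ and $\sigma\in\Pi_b$ for some $b$. Then $V$ has rank $r$ at every point of $\CC$, and the coefficients of $\la^{\sigma_i}$ in its rows are linearly independent. By \cite{forney}, $V$ is a minimal basis of the row space of $P$, with degrees $\sigma$, and these add up to the sum of the right minimal indices of $P$. Thus:
\begin{equation}\label{unique}
\text{$P$ determines $\sigma$, and $b$ is the sum of its right minimal indices.}
\end{equation}
Applying this to $N_\sigma$ shows that no term can be omitted.

(c) Every element of $\Pi_a$ majorizes $\rho(a)$. So $\cC_a=\overline{\cS_{\rho(a)}}$ is Zariski closed, and it is irreducible by (a). By \eqref{test} and \eqref{unique}, no $\cC_a$ is contained in another one. Lemma \ref{lemma:reduction}(i) then shows that these are the irreducible components.

By Lemma \ref{lemma:reduction}(i) and \eqref{unique}, $\Orb_b\subseteq\cC_b$, so $\overline{\Orb_b}\subseteq\cC_b$ for every $b$. An element of $\cC_a$ of constant rank $r$ lies in some $\overline{\Orb_b}$ by Theorem \ref{thm:dmdo}, and \eqref{unique} forces $b=a$. Such elements are dense in $\cC_a$. Hence $\cC_a=\overline{\Orb_a}$.
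\hfill$\square$

\begin{Rem}
{\rm By part (b), the set $\cS_{\rho(a)}$ in Theorem \ref{thm:ddv} is closed if and only if $\Pi_a$ has one element. Thus closedness does not follow from bilinearity. Indeed, for $r\geq2$ the equation $UV=0$ has solutions with $U\neq0$ and $V\neq0$, so multiplication does not induce a regular map on a product of projective spaces. Such regularity is assumed in the second proof in \cite{ddl}; the first proof there is not affected. The Grassmannian used above supplies the missing compactness.}
\end{Rem}

\section{The proof of Theorem \ref{thm:degree} via algebraic geometry}\label{sec:ag}

In this section $\FF=\CC$. If $\Psi$ is a map of degree at most $e$ with image $\cC_a$, then its homogenization $z_0^e\Psi(z/z_0)$ has the same image, because $\cC_a$ is a closed cone. So it suffices to study surjective maps $q:Z\to\cC_a$, where $Z$ is a finite-dimensional vector space and $q$ is homogeneous of degree $2$ or $3$.

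We view a matrix polynomial of degree at most $d$ as a map of vector bundles $\cO^n\to\cO(d)^m$ on $\PP^1$. It lies in $\cS_\rho$ exactly when it factors through $E_\rho:=\bigoplus_i\cO(\rho_i)$. The bundle $E_\rho$ determines $\rho$ up to order. We use two further standard facts \cite{hartshorne}. A dominant morphism of smooth complex varieties is a submersion over a dense open subset of the target. A rational map from a smooth variety to a projective variety is defined outside a closed set of codimension at least $2$.

We begin with degree $2$. The plan is to show that a single entry of $q$ determines $E_\rho\oplus E_\rho^*(d)$ for every $\rho\in\Pi_a$. In Lemmas \ref{lemma:local}--\ref{lemma:noquadratic} we assume that $q:Z\to\cC_a$ is surjective and homogeneous of degree $2$.

Regard $q$ as a map $\cO^n\to\cO(d)^m$ on $Z\times\PP^1$, with value $q(z,\mu)$ at the point $(z,\mu)$. Let $\cE\subseteq\cO(d)^m$ be the saturation of its image, and write $q=LR$ with $R:\cO^n\to\cE$ and $L:\cE\to\cO(d)^m$. For
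$$
\xi=(x,y,\mu)\in\Xi:=\PP^{n-1}\times\PP^{m-1}\times\PP^1,
$$
let $\varphi_\xi(v)=y^Tq(v,\mu)x$. This is a quadratic form on $Z$, defined up to a nonzero factor. We denote its radical by $\ker\varphi_\xi$.

\begin{lemma}\label{lemma:local}
Suppose that $\rank q(z,\mu)\geq r-1$. Then $\cE$ is locally free of rank $r$ near $(z,\mu)$. Suppose further that $Rx$ and $y^TL$ vanish at $(z,\mu)$, and let $b,c:Z\to\CC^r$ be their derivatives there with respect to $z$, in a local frame. Then
$$
z\in\ker\varphi_\xi,\qquad\varphi_\xi(v)=c(v)^Tb(v).
$$
In particular, $\rank\varphi_\xi\leq2r$. Equality holds if and only if $(b,c):Z\to\CC^{2r}$ is onto, and then $\ker\varphi_\xi=\ker(b,c)$.
\end{lemma}
\begin{proof}
Over the local ring at $(z,\mu)$, the matrix $q$ is equivalent to $\diag(I_{r-1},q')$, where $q'$ has rank $1$ over the fraction field. This ring is factorial, so $q'=uw^T$ with the entries of $u$ having no common factor. The saturation of the image of $q'$ is then freely generated by $u$. This proves the first claim.

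Under the further hypothesis, $\varphi_\xi(z+tv)=t^2c(v)^Tb(v)+O(t^3)$. Comparing the coefficients of $t$ and $t^2$ gives the two displayed statements, and the rest follows from them.
\end{proof}

\begin{lemma}\label{lemma:constant}
There are $x$ and $y$ such that $\rank\varphi_{(x,y,\mu)}=2r$ for all $\mu\in\PP^1$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset Z\times\Xi$ be the set of $(z,x,y,\mu)$ such that
$$
\rank q(z,\mu)=r,\qquad q(z,\mu)x=0,\qquad y^Tq(z,\mu)=0.
$$
It is a $\PP^{n-r-1}\times\PP^{m-r-1}$-bundle over a nonempty open subset of $Z\times\PP^1$. So it is smooth, irreducible, and locally closed of codimension $2r$. Locally it is defined by the $2r$ equations $Rx=0$, $y^TL=0$, whose differentials are independent already in the directions $x$ and $y$. Therefore the projection $\pi:\Gamma\to\Xi$ is a submersion at $(z,\xi)$ if and only if $(b,c)$ is onto, that is, if and only if $\rank\varphi_\xi=2r$.

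The map $\pi$ is onto. Indeed, given $(x,y,\mu)$, we can multiply $N_\rho$ on both sides by constant invertible matrices so that its value at $\mu$ is annihilated by $x$ and $y^T$. The result is in $\cC_a=q(Z)$. It follows that $\rank\varphi_\xi\leq2r$ on $\Xi$, with equality on a dense open set $\Xi_0$.

The map $\xi\mapsto\ker\varphi_\xi$, from $\Xi_0$ to a Grassmannian, extends to an open set $\Omega\subseteq\Xi$ whose complement has codimension at least $2$. It defines a vector subbundle $\mathcal N\subseteq Z\times\Omega$ of codimension $2r$. By Lemma \ref{lemma:local}, $\pi^{-1}(\Xi_0)\subseteq\mathcal N$. Since $\Gamma$ is irreducible, $\pi^{-1}(\Omega)\subseteq\mathcal N$.

The two sets have the same dimension, $\mathcal N$ is irreducible, and $\pi^{-1}(\Omega)$ is locally closed. So $\pi^{-1}(\Omega)$ is open in $\mathcal N$, and $\pi$ is a submersion on it. As $\pi$ is onto, $\rank\varphi_\xi=2r$ for all $\xi\in\Omega$.

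Finally, $\Xi\setminus\Omega$ has too small a dimension to project onto $\PP^{n-1}\times\PP^{m-1}$. Any $(x,y)$ outside its projection has the required property.
\end{proof}

\begin{lemma}\label{lemma:noquadratic}
If such a quadratic map $q$ exists, then $\Pi_a$ has only one element.
\end{lemma}
\begin{proof}
After constant changes of bases, we may take $x=e_n$ and $y=e_m$ in Lemma \ref{lemma:constant}. The spaces $Z/\ker\varphi_{(x,y,\mu)}$ are then the fibres of a vector bundle $\mathcal G$ on $\PP^1$. We claim that
\begin{equation}\label{double}
\mathcal G\cong E_\rho\oplus E_\rho^*(d)\qquad\text{for every }\rho\in\Pi_a.
\end{equation}

Let $J$ be the leading $r\times r$ block of $N_\rho$. It is a product of two triangular matrices, it factors through $E_\rho$, and $\det J=\la^{rd}$. At $\la=0$, the last term of \eqref{test} contributes nothing to $J$, and the other terms have a sum of rank $r-1$. So $J$ is invertible at every point of $\PP^1$ except $0$, and its cokernel is $\CC[\la]/(\la^{rd})$.

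Choose $z$ with $q(z)=\diag(J,0)\in\cS_\rho$. By Lemma \ref{lemma:local}, $\cE$ is a vector bundle on $Z'\times\PP^1$ for some Zariski open neighbourhood $Z'$ of $z$. Let $E$ be its restriction to $\{z\}\times\PP^1$. For general $z'\in Z'$, the polynomial $q(z')$ has constant rank $r$. The restriction of $\cE$ to $\{z'\}\times\PP^1$ is then the image of $q(z')$, which is isomorphic to some $E_\sigma$ with $\sigma\in\Pi_a$. The degree is constant in a connected family, so $\deg E=a$.

Since $q(z)$ has normal rank $r$, the restrictions of $R$ and $L$ have the forms $(R'\ \ 0)$ and $\binom{L'}{0}$, with $J=L'R'$. Thus $E\cong L'(E)\subseteq\cO(d)^r$, and $L'(E)/\operatorname{im}J$ has length $a$. But $\CC[\la]/(\la^{rd})$ has only one submodule of length $a$, and the factorization through $E_\rho$ also provides one. Hence $E\cong E_\rho$.

The sections $Rx$ of $\cE$ and $y^TL$ of $\cE^*(d)$ vanish on $\{z\}\times\PP^1$. Their derivatives with respect to $z$ therefore define a bundle map $(b,c):Z\otimes\cO\to E\oplus E^*(d)$. By Lemmas \ref{lemma:local} and \ref{lemma:constant}, it is onto at every $\mu$, with kernel $\ker\varphi_{(x,y,\mu)}$. This proves \eqref{double}.

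It follows that $\sum_i\big(\rho_i^2+(d-\rho_i)^2\big)=2\sum_i\rho_i^2+rd^2-2ad$ is the same for all $\rho\in\Pi_a$. Since $\rho(a)$ is the only minimizer of $\sum_i\rho_i^2$ on $\Pi_a$, we get $\Pi_a=\{\rho(a)\}$.
\end{proof}

For degree $3$, we exhibit two points of $\cC_a$ that cannot be joined by a cubic curve.

\begin{lemma}\label{lemma:nocubic}
Suppose that \eqref{cubic} fails, $m\geq2(rd-a+r)$, and $n\geq2(a+r)$. Then no homogeneous cubic map $q$ has image $\cC_a$.
\end{lemma}
\begin{proof}
Let $\rho\in\Pi_a$ consist of $k+1$ balanced entries with sum $a$, followed by $l$ zeros. Let $\sigma\in\Pi_a$ consist of $k$ entries $d$, followed by $l+1$ balanced entries with sum $s$. The failure of \eqref{cubic} means that $a\geq(k+1)(s+l+1)$ and $s\leq(l+1)(s-k-1)$. Hence
\begin{align}
\rho_i+1&>s+l+1=\sum_{j>k}(\sigma_j+1)&&\text{for }i\leq k+1,\label{long1}\\
d-\sigma_j+1&>d-s+k+1=\sum_{i\leq k+1}(d-\rho_i+1)&&\text{for }j>k.\label{long2}
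\end{align}
Put $\KK=\CC(\la)$ and $\Lambda_j=(1,\la,\dots,\la^j)^T$. For a list $\tau$, put $\cV_\tau=\{w\in\CC[\la]^r:\deg w_i\leq\tau_i\}$ and $d-\tau=(d-\tau_i)_i$. Define $L_0,L_1\in\CC[\la]^{m\times r}$ and $R_0,R_1\in\CC[\la]^{r\times n}$ by
\begin{align*}
(L_0\ \ L_1)&=\diag(\Lambda_{d-\rho_1},\dots,\Lambda_{d-\rho_r},\Lambda_{d-\sigma_1},\dots,\Lambda_{d-\sigma_r}),\\
(R_0^T\ \ R_1^T)&=\diag(\Lambda_{\rho_1},\dots,\Lambda_{\rho_r},\Lambda_{\sigma_1},\dots,\Lambda_{\sigma_r}),
\end{align*}
with zero rows appended as needed. The bounds on $m$ and $n$ make this possible. Both $L_0R_0$ and $L_1R_1$ lie in $\cC_a$ and have rank $r$ over $\KK$. Their column spaces meet only in $0$, and so do their row spaces.

Suppose that $q$ exists, and choose $z_0,z_1$ with $q(z_i)=L_iR_i$. Then
$$
Q(t):=q(z_0+tz_1)=L_0R_0+tQ_1+t^2Q_2+t^3L_1R_1
$$
has rank at most $r$ over $\KK(t)$, and $Q_1,Q_2$ are polynomials in $\la$ of degree at most $d$.

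Apply Lemma \ref{lemma:reduction}(i) over $\KK$, in the variable $t$. It writes $Q(t)$ as a sum of $r$ terms, each a column of degree at most $3-\tau_i$ times a row of degree at most $\tau_i$. The coefficients of $t^0$ and $t^3$ give rank factorizations of $L_0R_0$ and $L_1R_1$. If $\tau_i=0$, the $i$th row would be a nonzero vector in both row spaces. If $\tau_i=3$, the same would happen for the columns. So every $\tau_i$ is $1$ or $2$, and
$$
Q(t)=(F_0+tF_1)(Y_0+tY+t^2Y_1)+(X_0+tX+t^2X_1)(G_0+tG_1)
$$
for matrices over $\KK$, where $F_i$ has $p$ columns and $G_i$ has $r-p$ rows, $0\leq p\leq r$.

Since $L_iR_i=F_iY_i+X_iG_i$, there are $S_0,S_1\in GL_r(\KK)$ with
$$
(F_i\ \ X_i)=L_iS_i,\qquad\begin{pmatrix}Y_i\\G_i\end{pmatrix}=S_i^{-1}R_i.
$$
Let $f_i$ consist of the first $p$ columns of $S_i$, and $g_i$ of the last $r-p$ rows of $S_i^{-1}$. Then $f_i$ is injective with image $\ker g_i$. So every subspace $A\subseteq\KK^r$ satisfies
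\begin{equation}\label{dim}
\dim A=\dim f_i^{-1}(A)+\dim g_i(A),\qquad i=0,1.
\end{equation}

We next show that
\begin{equation}\label{incl}
g_0(\cV_\rho)\subseteq g_1(\cV_\sigma),\qquad f_1^T(\cV_{d-\sigma})\subseteq f_0^T(\cV_{d-\rho}).
\end{equation}
Every element of $\cV_\rho$ equals $R_0x$ for some $x\in\CC^n$ with $R_1x=0$. For such $x$,
$$
Q_2x=F_1Yx+X_1G_0x=L_1w,\qquad w=S_1\begin{pmatrix}Yx\\G_0x\end{pmatrix}.
$$
Since $Q_2x$ is a polynomial of degree at most $d$, the form of $L_1$ forces $w\in\cV_\sigma$. Moreover, $g_1w=G_0x=g_0R_0x$. This is the first inclusion. Likewise, every element of $\cV_{d-\sigma}$ equals $L_1^Ty$ for some $y\in\CC^m$ with $y^TL_0=0$, and then
$$
y^TQ_1=y^TF_1Y_0+y^TXG_0=w'^TR_0,\qquad w'^T=(y^TF_1\ \ \ y^TX)\,S_0^{-1}.
$$
Here $w'\in\cV_{d-\rho}$ and $f_0^Tw'=F_1^Ty=f_1^TL_1^Ty$, which gives the second inclusion.

Let $A$ and $A'$ be the $\KK$-spans of $e_1,\dots,e_k$ and of $e_1,\dots,e_{k+1}$, respectively. Modulo $g_1(A)$, the space $g_1(\cV_\sigma)$ has complex dimension at most $s+l+1$. By \eqref{long1} and \eqref{incl}, for each $i\leq k+1$ the vectors $\la^jg_0e_i$, $0\leq j\leq\rho_i$, are linearly dependent over $\CC$ modulo $g_1(A)$. A nonzero polynomial is invertible in $\KK$, so $g_0e_i\in g_1(A)$. Thus $g_0(A')\subseteq g_1(A)$.

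The same argument with \eqref{long2} gives $f_1^T(A^\perp)\subseteq f_0^T(A'^\perp)$, where $\perp$ refers to the standard bilinear form. Taking annihilators, $f_0^{-1}(A')\subseteq f_1^{-1}(A)$. Now \eqref{dim} yields
$$
k+1=\dim f_0^{-1}(A')+\dim g_0(A')\leq\dim f_1^{-1}(A)+\dim g_1(A)=k,
$$
a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:degree}.}
By Theorem \ref{thm:main}(a), $\delta\leq4$. The cone $\cC_a$ contains every $\la^he_ie_j^T$ with $0\leq h\leq d$, but it is not the whole space they span. So it is not an affine subspace, and $\delta\geq2$.

The entries of $\beta=(0^{(l)},s,d^{(k)})$ range from $\max\{0,a-(r-1)d\}$ to $\min\{a,d\}$. Hence $\beta$ is balanced exactly in the cases listed in (a). If it is balanced, then $\cW_\beta=0$ and $\Phi_\beta$ is bilinear. If it is not, then $\Pi_a$ has at least two elements, and $\delta\geq3$ by Lemma \ref{lemma:noquadratic}. This proves (a) and the first claim in (b).

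Suppose that \eqref{cubic} holds. Transposition exchanges $m$ with $n$, $a$ with $rd-a$, and $(k,s,l)$ with $(l,d-s,k)$. So we may assume that $k(d-s)<(k+1)(l+1)$. By Lemmas \ref{lemma:slice}, \ref{lemma:move}(i), and \ref{lemma:universal}, the image of $\Phi_{\beta'}$ is $\cC_a$. For $W\in\cW_{\beta'}$, an entry $w_{ij}$ can be nonzero only if $i\leq l<j$. Therefore $W^2=0$ and $[UW]_+[WV]_+=0$, so that
$$
\Phi_{\beta'}(U,W,V)=UV+U[WV]_+-[UW]_+V.
$$
This map has degree at most $3$, which proves (b). For $r=d=a=2$ it is \eqref{example}. Part (c) follows from Lemma \ref{lemma:nocubic}.
\hfill$\square$

\section{Conclusions}\label{sec:conclusion}

The exact description of the components known for pencils extends to matrix polynomials of every degree. Each component of $\cP$ is a finite union of sets of sums of $r$ rank-$1$ terms, and it is the image of the single map \eqref{phi}, of degree at most $4$. The bound $4$ cannot be improved in general. When $r,d\geq2$, only four of the $rd+1$ components are the image of a quadratic map, whatever the size of the matrices.

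One case is not settled. If \eqref{cubic} fails and either $m<2(rd-a+r)$ or $n<2(a+r)$, we have shown only that the least degree is $3$ or $4$.

\end{document}
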